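\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Gi}{Gi}
\DeclareMathOperator{\Hi}{Hi}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The left limit of the zeros of Riemann's auxiliary function]{On the Asymptotics of Riemann's Auxiliary Function and the Left Limit of its Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far to the left the zeros $\beta+i\gamma$, $\gamma>0$, of Riemann's auxiliary function $\RR(s)$ extend. Siegel proved in 1932 that $-\beta<\gamma^{3/7}$ for large $\gamma$, and asserted that $3/7$ can be replaced by any positive number. We show that this assertion is false and that the true exponent is $1/3$: the upper limit of $-\beta/\gamma^{1/3}$ is a positive constant, given by a zero of a Scorer function. More generally, we locate all zeros with $-\beta\ge\gamma^{1/4+\epsilon}$. We also obtain a formula for the sum of the real parts of the zeros up to height $T$, with a periodic term of order $T^{1/2}$ and the best possible error $O(T^{1/3})$, and we reduce the error in the formula for the number of zeros from $O(T^{2/5}\log^2T)$ to $O(T^{1/8+\epsilon})$.
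\end{abstract}

\maketitle

\section{Introduction}

The Riemann--Siegel integral formula, see Siegel \cite{S}, states that
\[
\zeta(s)=\RR(s)+\pi^{s-\frac12}\frac{\Gamma(\frac{1-s}2)}{\Gamma(\frac s2)}\,\overline{\RR(1-\bar s)},\qquad s=\sigma+it,
\]
where $\RR$ is the entire function
\begin{equation}\label{Rdef}
\RR(s)=\int_{0\swarrow1}\frac{x^{-s}e^{\pi ix^2}}{e^{\pi ix}-e^{-\pi ix}}\,dx .
\end{equation}
The contour is a line of slope one, directed downwards, which meets the real axis between $0$ and $1$. Siegel found $\RR$ in Riemann's papers, and he used its zeros to bound from below the number of zeros of $\zeta(s)$ on the critical line. Unlike the non-trivial zeros of $\zeta(s)$, the zeros of $\RR(s)$ in the upper half-plane are not confined to the critical strip, so any attempt to count them begins with the question of how far to the left they go.

Define $\xi=u+iv$ for $t>0$ by
\begin{equation}\label{xidef}
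s=\tfrac12+2\pi i\xi^2,\quad |\arg\xi|<\tfrac\pi4,\qquad\text{so that}\qquad t=2\pi(u^2-v^2),\quad \tfrac12-\sigma=4\pi uv,
\end{equation}
and let
\begin{equation}\label{Cdef}
C(s)=\tfrac12e^{\frac{\pi i}8-\frac{\pi is}4}(1-e^{\pi is})\pi^{\frac{s-1}2}\Gamma\Bigl(\frac{1-s}2\Bigr),\qquad
F_0(\xi)=-i\,\frac{\sin\pi\xi}{\cos2\pi\xi}.
\end{equation}
In a slightly different normalization, Siegel proved that
\begin{equation}\label{Siegel}
\RR(s)\sim C(s)F_0(\xi),\qquad 1-\sigma\ge t^{3/7},\quad t\to\infty .
\end{equation}
Hence this region contains no zeros of large height. He stated without proof that $3/7$ can be replaced by any $\epsilon>0$. Arias de Reyna \cite{A1} extended the zero-free region to $1-\sigma\ge At^{2/5}\log t$ for a constant $A$. He showed that Siegel's argument does not yield Siegel's assertion, and posed the determination of the true limit of the zeros as an open problem. We solve this problem here.

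\subsection{The large $t$ asymptotics of $\RR(s)$}
Our starting point is the exact formula (see Theorem \ref{exactth})
\begin{equation}\label{exact}
\RR(s)=C(s)\sum_{m=1}^\infty\chi_8(m)w(m),\qquad\sigma<0,\quad t>0 .
\end{equation}
Here $\chi_8(m)=(-1)^{(m^2-1)/8}$ for odd $m$, $\chi_8(m)=0$ for even $m$, and $w$ is a solution of Weber's equation with $w(0)=1$. Replacing $w(m)$ by $e^{\pi im\xi}$ gives Siegel's main term. Theorem \ref{asymth} shows that
\[
\RR(s)=C(s)F_0(\xi)\Bigl(1+O\Bigl(\frac t{|\sigma|^3}\Bigr)\Bigr),\qquad t^{\frac14+\epsilon}\le\tfrac12-\sigma\le t^{\frac12},\quad t\to\infty .
\]
The error term is attained near the poles $\xi=k/4$ of $F_0$, that is, near the heights
\[
t_k=\frac{\pi k^2}8,\qquad k\text{ odd}.
\]
There the terms of \eqref{exact} resonate, and the cubic part of the phase of $w$ affects the leading order. Siegel's main term must then be multiplied by $G(z)$, where $z=2(\pi^2k)^{1/3}(\xi-k/4)$ and
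\begin{equation}\label{Gdef}
G(z)=-iz\int_0^\infty e^{i(zr+r^3/3)}dr=\pi z\bigl(\Gi(z)-i\Ai(z)\bigr),\qquad\im z>0 .
\end{equation}
As usual, $\Ai$ and $\Gi$ denote the Airy and Scorer functions.

\subsection{The left limit of the zeros}
The function $G$ has infinitely many zeros $z_1,z_2,\dots$ in the upper half-plane, which we list with multiplicity in order of increasing modulus, and $\im z_j\to0$ (see Lemma \ref{Glemma}). Every $z_j$ produces a zero of $\RR(s)$ close to $\frac12+it_k+it_k^{1/3}z_j$ for every large odd $k$. Theorem \ref{zeroth} shows that all zeros $\beta+i\gamma$ with $\gamma$ large and $-\beta\ge\gamma^{1/4+\epsilon}$ arise in this way. In particular (see Corollary \ref{limitcor}),
\begin{equation}\label{limit}
\limsup_{\gamma\to\infty}\frac{-\beta}{\gamma^{1/3}}=\kappa,\qquad\text{where}\quad\kappa=\max_j\im z_j,\quad 0<\kappa\le2^{1/3}.
\end{equation}
Thus Siegel's assertion fails for every $\epsilon<1/3$. For $\frac14<\alpha<\frac13$, we find the number of exceptions (see Corollary \ref{densitycor}):
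\begin{equation}\label{density}
\#\{0<\gamma\le T,\ \beta\le-\gamma^\alpha\}\sim\frac{(1-3\alpha)^3}{18(2\pi)^{3/2}(1-2\alpha)}\,T^{\frac32-3\alpha}\log^3T,\qquad T\to\infty .
\end{equation}

\subsection{The number of zeros and the sum of their real parts}
Let $N(T)$ be the number of zeros of $\RR(s)$ with $0<\gamma\le T$. Theorem \ref{countth} states that, for every $\epsilon>0$,
\begin{align}\label{count}
N(T)&=\frac T{4\pi}\log\frac T{2\pi}-\frac T{4\pi}-\frac12\sqrt{\frac T{2\pi}}+O(T^{\frac18+\epsilon}),\\
\label{sumbeta}
\sum_{0<\gamma\le T}\beta&=-\frac{T}{4\pi}\log2-\sqrt{\frac T{2\pi}}\,\biggl(\frac14+P\biggl(\sqrt{\frac T{2\pi}}\biggr)\biggr)+O(T^{\frac13}),
\end{align}
where $P$ is the periodic function
\[
P(a)=\frac1\pi\sum_{n=1}^\infty\frac{\sin2\pi na}{n^2}-\frac1{2\pi}\sum_{n=1}^\infty\frac{(-1)^n\sin4\pi na}{n^2}.
\]
The error in \eqref{sumbeta} is not $o(T^{1/3})$.

\begin{remark}
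1. Siegel obtained \eqref{count} with error $o(T)$. The third term is due to Arias de Reyna \cite{A3}, who proved the formula with error $O(T^{2/5}\log^2T)$. His computations suggest that the true error may be logarithmic, and we do not expect the exponent $1/8$ to be optimal.

2. Siegel's method, as worked out in \cite{A2}, gives the first term of \eqref{sumbeta} with error $O(T^{20/21})$. In \cite{A2} a periodic term of order $T^{1/2}$ is identified as a possible explanation of the oscillations seen in the computed zeros, and it is noted that a version of \eqref{Siegel} with an exponent below $1/3$ would be desirable for this purpose. By \eqref{limit} no such version exists. Nevertheless, \eqref{sumbeta} establishes a periodic term of this order.

3. Solving the leading order equation $\omega(z)=2\pi$ of Appendix \ref{appG} suggests that $z_1$ is near $-4.05+0.81i$ and that $\kappa$ is about $0.8$. These values are only indicative and are not used in the proofs.
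\end{remark}

\medskip\noindent
{\bf Basic Notation:} Throughout, $t>0$, the variables $\xi,u,v$ are given by \eqref{xidef}, and
\[
\boxed{X=\tfrac12-\sigma=4\pi uv,\qquad q=e^{\pi i\xi},\qquad F(s)=\frac{\RR(s)}{C(s)},\qquad U(s)=\frac{F(s)}{F_0(\xi)}.}
\]
Zeros are counted with multiplicity. The function $F$ is analytic and has the same zeros as $\RR$ for $t>0$. The same is true of $U$ when, in addition, $v>0$. In that case
\begin{equation}\label{F0series}
F_0(\xi)=\frac{q-q^3}{1+q^4}=\sum_{m=1}^\infty\chi_8(m)q^m .
\end{equation}

\section{An Exact Representation for $\RR(s)$}

Complex powers in this section have their principal values.

\begin{theorem}[An exact representation for Riemann's auxiliary function]\label{exactth}
Let $\sigma<0$, and define
\[
I(y)=\int_0^{\infty e^{\pi i/4}}x^{-s}e^{\pi ix^2+\pi ixy}dx,\qquad w(y)=e^{\frac{\pi iy^2}8}\frac{I(y)}{I(0)},\qquad y\ge0 .
\]
Then \eqref{exact} holds, the series being absolutely convergent, and
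\begin{equation}\label{Weber}
w''(y)+\pi^2\Bigl(\xi^2+\frac{y^2}{16}\Bigr)w(y)=0,\qquad w(0)=1 .
\end{equation}
\end{theorem}

\begin{proof}
The integrand of \eqref{Rdef} is $O(|x|^{-\sigma-1})$ near the origin, so the contour can be moved until it passes through $0$. On its lower half we replace $x$ by $e^{-\pi i}x$. This gives
\[
\RR(s)=(1-e^{\pi is})\int_0^{\infty e^{\pi i/4}}x^{-s}e^{\pi ix^2}\frac{e^{\pi ix}}{1-e^{2\pi ix}}dx=(1-e^{\pi is})\sum_{m\ge1\text{ odd}}I(m).
\]
Termwise integration is justified because $\sum_{m\ge1}|e^{\pi imx}|\ll1/|x|$ on the ray. Equation \eqref{exact} now follows from
\[
I(0)=\tfrac12e^{\frac{\pi i(1-s)}4}\pi^{\frac{s-1}2}\Gamma\Bigl(\frac{1-s}2\Bigr),\qquad e^{-\frac{\pi im^2}8}=e^{-\frac{\pi i}8}\chi_8(m)\quad(m\text{ odd}).
\]
The $x$-derivative of $x^{1-s}e^{\pi ix^2+\pi ixy}$ has integral zero along the ray. Hence
\[
I''+\frac{\pi iy}2I'+\frac{\pi i}2(1-s)I=0 .
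\]
It follows that $w''=\bigl(\frac{\pi i}2(s-\frac12)-\frac{\pi^2y^2}{16}\bigr)w$, which is \eqref{Weber}.
\end{proof}

\begin{remark}
Lewis \cite{L} derived a related expansion of Hardy's function, in Kummer functions indexed by the odd integers. A different connection between \eqref{Rdef} and parabolic cylinder functions is given by Gabcke \cite{Ga}.
\end{remark}

\section{The Asymptotics of $\RR(s)$ for $\sigma\le-t^{1/4+\epsilon}$}

For $\sigma<0$ both $\re\xi^2$ and $\im\xi^2$ are positive. We set
\[
p(y)=\Bigl(\xi^2+\frac{y^2}{16}\Bigr)^{\frac12},\quad Q(y)=\int_0^yp(r)dr,\quad W(y)=\Bigl(\frac\xi{p(y)}\Bigr)^{\frac12}e^{\pi iQ(y)},\quad g(y)=e^{-\pi i\xi y}W(y).
\]
By Taylor's formula,
\begin{equation}\label{logg}
\log g(y)=\frac{\pi iy^3}{96\xi}+O\Bigl(\frac{y^2}{|\xi|^2}+\frac{y^5}{|\xi|^3}\Bigr),\qquad0\le y\le|\xi| .
\end{equation}
The first lemma is an instance of the Liouville--Green approximation, see \cite[Chapter 6]{O}. We include the proof because we need uniformity in the complex parameter $\xi$.

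\begin{lemma}[The asymptotics of $w$]\label{LG}
For $\sigma<0$ and $|\xi|$ sufficiently large, uniformly for $y\ge0$,
\begin{equation}\label{wW}
w(y)=W(y)\bigl(1+O(|\xi|^{-2})\bigr),\qquad |W(y)|\le\Bigl(1+\frac y{4|\xi|}\Bigr)^{-X}.
\end{equation}
Consequently, for each fixed $M>0$,
\begin{equation}\label{Wdecay}
W(y)\ll_M(1+vy)^{-M},\qquad X\ge M,
\end{equation}
and
\begin{equation}\label{Fbound}
F(s)\ll\sum_{m=1}^\infty|W(m)|\ll v^{-1}\ll|\xi|,\qquad\sigma\le-1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\max(|\xi|,y/4)\le|p|\le|\xi|+y/4$ and $\im p=uv/\re p>0$. Therefore
\[
\pi\im Q(y)\ge\int_0^y\frac{\pi uv\,dr}{|\xi|+r/4}=X\log\Bigl(1+\frac y{4|\xi|}\Bigr),
\]
which gives the inequality in \eqref{wW}.

Let $V=p^{-1/2}(p^{-1/2})''$, so that $V(y)\ll(|\xi|+y)^{-3}$. A product $Wh$ solves the differential equation in \eqref{Weber} if and only if $(p^{-1}e^{2\pi iQ}h')'=-Ve^{2\pi iQ}h$. This holds for any bounded solution of
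\[
h(y)=1+\frac1{2\pi i}\int_y^\infty\bigl(1-e^{2\pi i(Q(r)-Q(y))}\bigr)V(r)h(r)\,dr .
\]
Since $\im Q$ is increasing, the integral operator has norm $O(|\xi|^{-2})$ on the bounded continuous functions. Hence there is a solution with $h=1+O(|\xi|^{-2})$, and differentiation shows that $h'$ is bounded.

We claim that $w$ is a multiple of $Wh$. Indeed, fix $s$ and let $y\to\infty$. The definition of $I$ gives $I\ll y^{\sigma-1}$ and $I'\ll y^{\sigma-2}$, so $w\ll y^{\sigma-1}$ and $w'\ll y^\sigma$. Also $Wh\ll y^{-1/2}$ and $(Wh)'\ll y^{1/2}$. The Wronskian of $w$ and $Wh$ is constant and $O(y^{\sigma-1/2})$, so it vanishes. Thus $w=Wh/h(0)$, which proves \eqref{wW}.

Since $|\xi|\le\sqrt2u$, we have $|W(y)|\le(1+2vy/X)^{-X}\le(1+2vy/M)^{-M}$ for $X\ge M$. This proves \eqref{Wdecay}. Taking $M=3/2$ and using \eqref{exact}, we find \eqref{Fbound}.
\end{proof}

\begin{theorem}[The asymptotics for the case $v\ge u^{-1/2+\epsilon}$]\label{asymth}
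Fix $0<\epsilon\le1/10$. Let $k$ be an odd integer nearest to $4u$, and put
\begin{equation}\label{zdef}
\delta=\xi-\frac k4,\qquad z=2(\pi^2k)^{1/3}\delta .
\end{equation}
As $|\xi|\to\infty$ in the region $v\ge u^{-1/2+\epsilon}$,
\begin{align}
U(s)&=1+\frac{\pi i}{96\xi}+O\bigl(|\xi|^{-2}+e^{-2\pi v}|\xi|^{-1}\bigr),&&v\ge1,\label{Ua}\\
U(s)&=1+O(u^{-1}v^{-3}),&&v\le1,\label{Ub}\\
U(s)&=1+O(u^{-\epsilon}),&&v\le1,\quad|\delta|\ge u^{-\epsilon},\label{Uc}\\
U(s)&=G(z)+O\bigl(|\delta|(1+|G(z)|)\bigr),&&|\delta|\le\tfrac18,\label{Ud}
\end{align}
where the implied constants depend only on $\epsilon$.
\end{theorem}

\begin{proof}
In this region $X\to\infty$, so \eqref{Wdecay} is available for every fixed $M$.

\medskip\noindent{\bf Proof of \eqref{Ua}}\nopagebreak

\smallskip\noindent
By \eqref{logg} and \eqref{wW},
\[
w(1)=q\Bigl(1+\frac{\pi i}{96\xi}+O(|\xi|^{-2})\Bigr),\qquad w(m)=q^m\Bigl(1+O\Bigl(\frac{m^3}{|\xi|}\Bigr)\Bigr),\quad3\le m\le|\xi|^{1/3}.
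\]
The terms with $m>|\xi|^{1/3}$ contribute to $F$ at most a constant times
\[
\int_{|\xi|^{1/3}-1}^\infty\Bigl(1+\frac y{4|\xi|}\Bigr)^{-X}dy\ll e^{-v|\xi|^{1/3}}\ll|q||\xi|^{-2}.
\]
The corresponding terms of \eqref{F0series} satisfy the same bound. Hence
\[
F=F_0+\frac{\pi iq}{96\xi}+O\bigl(|q||\xi|^{-2}+|q|^3|\xi|^{-1}\bigr).
\]
Since $q/F_0=1+O(|q|^2)$ and $|q|=e^{-\pi v}$, this proves \eqref{Ua}.

\medskip\noindent{\bf The contribution of the non-resonant frequencies}\nopagebreak

\smallskip\noindent
From now on $v\le1$. For $l\in\Z$ let $\delta_l=\xi-l/4$ and
\[
J_l=\int_0^\infty e^{\pi i\delta_ly}\bigl(g(y)-1\bigr)dy .
\]
We claim that
\begin{equation}\label{Jl}
J_l\ll u^{-1}\bigl(|\delta_l|^{-2}+|\delta_l|^{-4}\bigr),\qquad|\delta_l|\ge u^{-\epsilon}.
\end{equation}
Indeed, in the strip $|\im y|\le u^{1/3}$ we have $\re p^2\ge u^2/2$. Thus $g$ is analytic and non-zero there, and
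\begin{equation}\label{gprime}
\frac{g'}g=\frac{\pi iy^2}{16(p+\xi)}-\frac y{32p^2}\ll\frac{1+|y|^2}u .
\end{equation}
So $\log g$ varies by $O(1)$ on the disc of radius $\min(u^{1/3},u/y^2)$ about a point $y\ge0$. Cauchy's estimates give
\begin{equation}\label{gj}
g^{(j)}(y)\ll_j\Bigl(u^{-1/3}+\frac{y^2}u\Bigr)^j|g(y)|,\qquad y\ge0 .
\end{equation}
Moreover $g(0)=1$, $g'(0)=0$ and $g''(0)\ll u^{-2}$.

We integrate by parts $n$ times in $J_l$, where $n>2/\epsilon$ is fixed. There are no boundary terms at infinity, by \eqref{Wdecay} and \eqref{gj}. Those at $0$ are
\[
\ll u^{-2}|\delta_l|^{-3}+\sum_{j=3}^{n-1}u^{-j/3}|\delta_l|^{-j-1}\ll u^{-1}\bigl(|\delta_l|^{-2}+|\delta_l|^{-4}\bigr).
\]
Since $u^{-1}v^{-2}\le u^{-2\epsilon}$, the remaining integral is
\[
\ll|\delta_l|^{-n}\int_0^\infty|W(y)|\Bigl(u^{-1/3}+\frac{y^2}u\Bigr)^ndy\ll|\delta_l|^{-n}v^{-1}u^{-2\epsilon n}\ll|\delta_l|^{-2}u^{\frac12-\epsilon n}.
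\]
This proves \eqref{Jl}.

The function equal to $e^{\pi i\xi y}(g(y)-1)$ for $y\ge0$ and to $0$ for $y<0$ is continuous, and it is $O(y^{-2})$ as $y\to\infty$. Its periodization modulo $8$ has the Fourier series $\frac18\sum_lJ_le^{\pi ily/4}$, which converges absolutely by \eqref{Jl}. We multiply by $\chi_8(y)$ and sum over $y=1,\dots,8$, using the Gauss sum $\sum_{y=1}^8\chi_8(y)e^{\pi ily/4}=\sqrt8\,\chi_8(l)$. The result is
\[
\sum_{m=1}^\infty\chi_8(m)\bigl(W(m)-q^m\bigr)=\frac1{\sqrt8}\sum_{l\in\Z}\chi_8(l)J_l .
\]
For odd $l\ne k$ we have $|\delta_l|\ge|l-k|/8$. By \eqref{wW} and \eqref{Fbound}, replacing $W(m)$ by $w(m)$ costs $O(u^{-2}v^{-1})$. Therefore
\begin{equation}\label{key}
F(s)=F_0(\xi)+\frac{\chi_8(k)}{\sqrt8}J_k+O(u^{-1}).
\end{equation}

\medskip\noindent{\bf Proof of \eqref{Ub} and \eqref{Uc}}\nopagebreak

\smallskip\noindent
The definition \eqref{Cdef} of $F_0$ implies that
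\begin{equation}\label{F0size}
|F_0(\xi)|\gg v\quad(0<v\le1),\qquad\frac1{F_0(\xi)}=-\sqrt8\,\pi i\chi_8(k)\,\delta\,\bigl(1+O(|\delta|)\bigr)\quad(|\delta|\le\tfrac18).
\end{equation}
If $|\delta|\ge u^{-\epsilon}$, then \eqref{Jl} and \eqref{key} give $U-1\ll u^{-1+4\epsilon}v^{-1}\le u^{-\epsilon}$. This is \eqref{Uc}. If $|\delta|>1/8$, they give $U-1\ll u^{-1}v^{-1}$, which implies \eqref{Ub}. If $|\delta|\le1/8$, we integrate by parts once and use \eqref{gprime}:
\[
J_k\ll\frac1{|\delta|u}\int_0^\infty(1+y^2)|W(y)|dy\ll\frac1{|\delta|uv^3}.
\]
Together with \eqref{key} and \eqref{F0size}, this completes the proof of \eqref{Ub}.

\medskip\noindent{\bf Proof of \eqref{Ud}}\nopagebreak

\smallskip\noindent
For $0\le y\le\sqrt u$, equation \eqref{logg} gives $g(y)=e^{\pi iy^3/(24k)}+O(u^{-1/2})$. Hence replacing $g(y)$ by $e^{\pi iy^3/(24k)}$ in $J_k$ produces an error
\[
\ll u^{-1/2}v^{-1}+\int_{\sqrt u}^\infty(1+vy)^{-M}dy\ll1,
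\]
provided that $M$ is large in terms of $\epsilon$. The substitution $y=(8k/\pi)^{1/3}r$ now gives
\[
J_k=\frac i{\pi\delta}\bigl(G(z)-1\bigr)+O(1).
\]
By \eqref{key} and \eqref{F0size}, it follows that $U=1+(G(z)-1)(1+O(|\delta|))+O(|\delta|)$, which is \eqref{Ud}.
\end{proof}

\section{The Zeros of $\RR(s)$ for $\sigma\le-t^{1/4+\epsilon}$}

We quote the fact that $\RR(s)$ has only finitely many zeros with $\gamma>0$ and $\beta\ge2$, see \cite[Section 3]{A3}. Together with \eqref{Ua}, it shows that $N(T)$ is finite. We also note that \eqref{xidef} and \eqref{zdef} give
\begin{equation}\label{sz}
s=\tfrac12+it_k+it_k^{1/3}z+\tfrac i4t_k^{-1/3}z^2 .
\end{equation}

\begin{theorem}[The location of the zeros]\label{zeroth}
Fix $0<\theta<1/4$. For every sufficiently large odd $k$, the function $\RR(s)$ has zeros $\rho_{k,j}$, $1\le j\le t_k^\theta$, none listed more often than its multiplicity, such that
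\begin{equation}\label{rhokj}
\rho_{k,j}=\tfrac12+it_k+it_k^{1/3}\bigl(z_j+o(j^{-1/3})\bigr),\qquad k\to\infty,
\end{equation}
uniformly in $j$. If $\alpha>(1-\theta)/3$, then all but finitely many of the zeros with $\gamma>0$ and $\beta\le-\gamma^\alpha$ occur in this list with their full multiplicity.
\end{theorem}

\begin{proof}
Fix a small $\eta>0$, and let $\Delta_j$ be the discs of Lemma \ref{Glemma}. Let $0<\epsilon\le1/10$. If $|\delta|\le u^{-\epsilon}$, then $\delta\ll u^{-\epsilon}\min(1,|z|)$, because $\delta/z\ll u^{-1/3}$. Hence \eqref{Ud} and \eqref{Glower} imply that
\begin{equation}\label{UG}
U(s)=G(z)\bigl(1+O_\eta(u^{-\epsilon})\bigr),\qquad v\ge u^{-\frac12+\epsilon},\quad|\delta|\le u^{-\epsilon},\quad z\notin\bigcup_j\Delta_j .
\end{equation}

We now require that $\epsilon<\frac16-\frac{2\theta}3$. If $j\le t_k^\theta$ and $z$ lies in the closure of $\Delta_j$, then \eqref{zj} gives
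\[
v\gg u^{-\frac13-\frac{2\theta}3},\qquad\delta\ll u^{-\frac13+\frac{4\theta}3}.
\]
So for large $k$, equation \eqref{UG} applies on the boundary of $\Delta_j$. By Rouch\'e's theorem, $U$ and $G$ have the same number of zeros in $\Delta_j$. These zeros of $U$ are the $\rho_{k,j}$. The last term of \eqref{sz} is $o(1)$ in these discs, and their radii are $O(\eta j^{-1/3})$. Since $\eta$ can be taken arbitrarily small, \eqref{rhokj} follows.

Conversely, consider a zero with $\gamma$ large and $\beta\le-\gamma^\alpha$. By \eqref{Ua} it has $v<1$. Therefore $\gamma\sim2\pi u^2\sim t_k$ and $v\gg u^{2\alpha-1}$, where $2\alpha-1>-\frac12+\epsilon$. By \eqref{Uc} it has $|\delta|<u^{-\epsilon}$, and by \eqref{UG} the corresponding point $z$ lies in some $\Delta_j$. For any such $j$ we have $\im z_j\gg\im z\gg t_k^{\alpha-1/3}$. If $j>t_k^\theta$, then \eqref{zj} would give $\im z_j\ll t_k^{-\theta/3}\log t_k$, which is impossible because $\alpha-\frac13>-\frac\theta3$. Hence $j\le t_k^\theta$.
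\end{proof}

Since $\im z_j\gg j^{-1/3}$, equation \eqref{rhokj} implies that, uniformly for $j\le t_k^\theta$,
\begin{equation}\label{betagamma}
-\re\rho_{k,j}\sim t_k^{1/3}\im z_j,\qquad\im\rho_{k,j}\sim t_k,\qquad k\to\infty .
\end{equation}

\begin{corollary}[The left limit of the zeros]\label{limitcor}
Equation \eqref{limit} holds.
\end{corollary}

\begin{proof}
Take $\theta=1/5$ and $\alpha=3/10$. By \eqref{betagamma}, the listed zeros satisfy $-\beta\le(\kappa+o(1))\gamma^{1/3}$, with asymptotic equality when $\im z_j=\kappa$. All other zeros of large height satisfy $-\beta<\gamma^{3/10}$. The bounds for $\kappa$ are contained in Lemma \ref{Glemma}.
\end{proof}

\begin{corollary}[The number of exceptions to Siegel's assertion]\label{densitycor}
Equation \eqref{density} holds for every fixed $\alpha\in(\frac14,\frac13)$.
\end{corollary}

\begin{proof}
Choose $\theta$ with $1-3\alpha<\theta<1/4$. By \eqref{betagamma} and \eqref{zj}, the number of $j$ for which $\rho_{k,j}$ satisfies $\beta\le-\gamma^\alpha$ is asymptotic to the number of $j$ with $\frac12(3\pi j)^{-1/3}\log j\ge t_k^{\alpha-1/3}$. This number is asymptotic to
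\[
\frac{(1-3\alpha)^3}{24\pi}\,t_k^{1-3\alpha}\log^3t_k .
\]
There are $\sqrt{2T/\pi}+O(1)$ odd $k>0$ with $t_k\le T$, and partial summation gives \eqref{density}.
\end{proof}

\section{The Number of Zeros and the Sum of their Real Parts}

We need three known results. The first is the leading order Riemann--Siegel formula for $\RR$, see \cite{S,A0}:
\begin{equation}\label{RS}
\RR(s)=\sum_{n\le\sqrt{t/2\pi}}n^{-s}+O(t^{-\sigma/2}),\qquad-1\le\sigma\le4,\quad t\to\infty .
\end{equation}
The second is Stirling's formula, which gives in the same range
\begin{equation}\label{Stirling}
|C(s)|=\frac1{\sqrt2}\Bigl(\frac t{2\pi}\Bigr)^{-\sigma/2}\bigl(1+O(t^{-1})\bigr),\qquad\arg C(s)=-\frac t2\log\frac t{2\pi}+\frac t2+O(1).
\end{equation}
The third is Backlund's lemma. Suppose that $f$ is analytic and $|f|\le M$ in the disc $|s-c|<R$. Let $s'=c+r'R$ and $s''=c+r''R$, where $r'\ne r''$ lie in $(-1,1)$. If $f$ has no zero on $[s',s'']$, then the change of its argument along this segment satisfies
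\begin{equation}\label{Backlund}
|\arg f(s'')-\arg f(s')|\le\pi\log\frac M{|f(s')|}\bigg/\log\Bigl|\frac{1-r'r''}{r'-r''}\Bigr| .
\end{equation}
For $r'=0$ this is \cite[Lemma 1]{A3}. The general case follows by applying an automorphism of the disc which preserves the horizontal diameter.

\begin{theorem}[The asymptotics of $N(T)$ and of $\sum\beta$]\label{countth}
Equations \eqref{count} and \eqref{sumbeta} hold as $T\to\infty$. The error in \eqref{sumbeta} is not $o(T^{1/3})$.
\end{theorem}

\begin{proof}
Let $0<\epsilon<1/12$ and $a=\sqrt{T/2\pi}$, and fix a large $T_0$. We may assume that neither $T_0$ nor $T$ is the ordinate of a zero, since both sides of \eqref{count} and \eqref{sumbeta} are right-continuous. Let $L$ be the path which follows the ray $X=t$ from $s_0=\frac12-T_0+iT_0$ to $\frac12-T+iT$, and then runs horizontally to $3+iT$. By \eqref{Ua}, there are no zeros with $\gamma\ge T_0$ on or to the left of the ray. For $v>0$ we use the branch
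\begin{equation}\label{logF0}
\log F_0=\pi i\xi+\log(1-q^2)-\log(1+q^4)=\pi i\xi+\sum_{n=1}^\infty b_ne^{2\pi in\xi},\qquad b_n\ll\frac1n,
\end{equation}
for which $|\arg F_0-\pi u|\le\pi$. We take the principal value of $\log U$ at $s_0$, put $\log F=\log F_0+\log U$ there, and continue these functions along $L$.

\medskip\noindent{\bf The argument of $U$}\nopagebreak

\smallskip\noindent
Where $t\asymp T$ and $v\le1$, we have $u^{-1}v^{-3}\asymp T/X^3$. By \eqref{Ua} and \eqref{Ub}, there is a constant $K$ such that $|U-1|\le\frac12$ on $L$ until the point $\frac12-KT^{1/3}+iT$ is reached. So, on the line $t=T$,
\begin{equation}\label{arg1}
\arg U\ll T/X^3,\qquad X\ge KT^{1/3},\quad v\le1 .
\end{equation}

For $T^{1/4+\epsilon}\le Y\le KT^{1/3}$, let $S_Y$ be the segment $t=T$, $Y\le X\le2Y$. We claim that $S_Y$ contains a point at which
\begin{equation}\label{goodpoint}
|U|\gg YT^{-1/3}.
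\end{equation}
Indeed, if $|\delta|\ge u^{-\epsilon}$ somewhere on $S_Y$, this follows from \eqref{Uc}. Otherwise $k$ is constant on $S_Y$, and $z$ traces a curve along which $\im z\sim XT^{-1/3}$ changes by a factor $2+o(1)$. Fix $\eta$ as in Lemma \ref{Glemma}. Within one disc $\Delta_j$ the imaginary part changes by a factor at most $11/9$, and distinct discs are disjoint. So the curve contains a point outside all the discs. At that point, \eqref{UG} and \eqref{Glower} give \eqref{goodpoint}.

By \eqref{Ub}, we have $U\ll T/Y^3$ in the disc of radius $Y$ concentric with $S_Y$. Hence \eqref{Backlund} shows that $\arg U$ changes by $O(\log(2+T/Y^3))$ along any part of $S_Y$. Summing over dyadic values of $Y$, we obtain
\begin{equation}\label{arg2}
\arg U\ll\log^2(2+T/X^3),\qquad T^{1/4+\epsilon}\le X\le KT^{1/3},\quad t=T .
\end{equation}

\medskip\noindent{\bf The argument of $F$}\nopagebreak

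\smallskip\noindent
Let $s_1=\sigma_1+iT$ be a point as in \eqref{goodpoint} with $Y=T^{1/4+\epsilon}$, and let $x_1=4-\sigma_1\asymp T^{1/4+\epsilon}$. By \eqref{F0size}, \eqref{goodpoint} and \eqref{arg2},
\[
|F(s_1)|\ge T^{-1},\qquad\arg F(s_1)=\pi a+O(\log^2T).
\]
By \eqref{Fbound}, \eqref{RS} and \eqref{Stirling}, we have $F\ll T^2$ in the disc $|s-s_1|<x_1$, and $|F(3+iT)|\ge1$. We apply \eqref{Backlund} twice in this disc, with $s''=4-x+iT$ and $1\le x\le x_1$.

For $s'=s_1$, the denominator in \eqref{Backlund} is at least $x/x_1$. Thus
\begin{equation}\label{arg3}
\arg F(4-x+iT)=\pi a+O\Bigl(\frac{x_1}x\log T+\log^2T\Bigr).
\end{equation}
For $s'=3+iT$, the denominator is $\log\frac{x+1-x/x_1}{x-1}\ge1/x$. Thus the argument changes by $O(x\log T)$ between $s'$ and $s''$. Choosing $x=\sqrt{x_1}$ in both estimates, we find
\begin{equation}\label{arg4}
\arg F(3+iT)=\pi a+O(T^{\frac18+\epsilon}).
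\end{equation}

\medskip\noindent{\bf Proof of \eqref{count}}\nopagebreak

\smallskip\noindent
Consider the region bounded by $L$ and the lines $\sigma=3$ and $t=T_0$. It contains all zeros with $T_0<\gamma\le T$. By \eqref{RS},
\begin{equation}\label{R3}
\RR(3+it)=\zeta(3+it)+O(t^{-1}),
\end{equation}
so $\arg\RR$ is bounded on the right side. The argument principle and \eqref{Stirling} give
\[
2\pi N(T)=\frac T2\log\frac T{2\pi}-\frac T2-\arg F(3+iT)+O(1).
\]
Equation \eqref{count} follows from \eqref{arg4}.

\medskip\noindent{\bf Proof of \eqref{sumbeta}}\nopagebreak

\smallskip\noindent
We integrate $(3-s)F'(s)/F(s)$ around the same region, integrate by parts, and take imaginary parts. This gives the following form of Littlewood's lemma, cf.\ \cite[Section 9.9]{T}:
\begin{equation}\label{Littlewood}
2\pi\sum_{0<\gamma\le T}(3-\beta)=\int_{T_0}^T\log|F(3+it)|\,dt-\im\int_L\log F\,ds+O(1).
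\end{equation}
The integral of $\log|\zeta(3+it)|$ is bounded. So, by \eqref{Stirling} and \eqref{R3},
\begin{equation}\label{right}
\int_{T_0}^T\log|F(3+it)|\,dt=\frac T2\log2+\frac32\Bigl(T\log\frac T{2\pi}-T\Bigr)+O(\log T).
\end{equation}
We split the integral along $L$ at $s_1$. By \eqref{arg3},
\begin{equation}\label{piece1}
\im\int_{s_1}^{3+iT}\log F\,ds=\pi a(3-\sigma_1)+O(x_1\log^2T).
\end{equation}

Between $s_0$ and $s_1$ we treat $\log U$ and $\log F_0$ separately. Note that $ds=4\pi i\xi\,d\xi$, and that $|d\xi|\ll|dv|$ on $L$. By \eqref{Ua}, the part of $L$ where $v\ge1$ contributes to $\int\log U\,ds$ the amount
\[
-\frac{\pi^2}{24}\int d\xi+O\Bigl(\int\bigl(|\xi|^{-1}+e^{-2\pi v}\bigr)|dv|\Bigr).
\]
Its imaginary part is $O(\log T)$, because $v$ is bounded at both ends of this part. On the remaining part we use \eqref{arg1} and \eqref{arg2}. Altogether,
\begin{equation}\label{piece2}
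\im\int_{s_0}^{s_1}\log U\,ds\ll T^{1/3}.
\end{equation}
By \eqref{logF0}, a primitive of $\log F_0\,ds$ is
\[
-\frac{4\pi^2}3\xi^3+\sum_{n=1}^\infty b_n\Bigl(\frac{2\xi}n+\frac i{\pi n^2}\Bigr)e^{2\pi in\xi}.
\]
It is continuous for $v\ge0$, and its imaginary part at $\xi=a$, that is, at $s=\frac12+iT$, equals $-2\pi aP(a)+O(1)$. Between $s_1$ and $\frac12+iT$ we have $\arg F_0=\pi a+O(1)$. Therefore
\begin{equation}\label{piece3}
\im\int_{s_0}^{s_1}\log F_0\,ds=-2\pi aP(a)-\pi a(\tfrac12-\sigma_1)+O(x_1).
\end{equation}
Substituting \eqref{right}--\eqref{piece3} into \eqref{Littlewood}, we obtain
\[
2\pi\sum_{0<\gamma\le T}(3-\beta)=\frac T2\log2+\frac32\Bigl(T\log\frac T{2\pi}-T\Bigr)-\frac52\pi a+2\pi aP(a)+O(T^{1/3}).
\]
Subtracting this from $6\pi$ times \eqref{count} gives \eqref{sumbeta}.

\medskip\noindent{\bf Optimality of the error term}\nopagebreak

\smallskip\noindent
Let $T=\im\rho_{k,1}$ with $k$ large. By \eqref{count}, there are $O(T^{1/8+\epsilon})$ zeros with this ordinate. All of them have $\beta<2$, and one has $-\beta\gg T^{1/3}$. Hence the sum in \eqref{sumbeta} has a jump of size $\gg T^{1/3}$ at $T$. The main terms are continuous, so the error is not $o(T^{1/3})$.
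\end{proof}

\appendix
\section{The Zeros of $G(z)$}\label{appG}

The zeros $z_j$ are rotated zeros of the Scorer function $\Hi(z)=\frac1\pi\int_0^\infty e^{zr-r^3/3}dr$. Asymptotic expansions of the zeros of $\Hi$ were derived by Gil, Segura and Temme \cite{GST}. We also need a lower bound for $|G|$ away from its zeros, so we give a proof.

\begin{lemma}[The zeros of $G$]\label{Glemma}
The function $G$ is entire. It has infinitely many zeros $z_j$ in the upper half-plane. They satisfy $\im z_j\le2^{1/3}$ and
\begin{equation}\label{zj}
z_j=-(3\pi j)^{2/3}+\frac{i\log j}{2(3\pi j)^{1/3}}+O(j^{-1/3}),\qquad j\to\infty .
\end{equation}
For all sufficiently small $\eta>0$, the discs $\Delta_j=\{|z-z_j|<\eta|z_j|^{-1/2}\}$ have radii at most $\frac1{10}\im z_j$, those with distinct centres have disjoint closures, and
\begin{equation}\label{Glower}
|G(z)|\gg_\eta\min(1,|z|),\qquad\im z\ge0,\quad z\notin\bigcup_j\Delta_j .
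\end{equation}
\end{lemma}

\begin{proof}
Write $G(z)=-izH(z)$, where $H$ is the integral in \eqref{Gdef}. Rotating the contour to $\arg r=\pi/6$ shows that $H$ is entire. Together with $\Gi=\Bi-\Hi$, it gives
\begin{equation}\label{Hforms}
H(z)=\pi e^{\frac{\pi i}6}\Hi(ze^{\frac{2\pi i}3})=\pi\bigl(\Ai(z)+i\Bi(z)\bigr)-\pi i\Hi(z).
\end{equation}
For $\im z>0$, integration by parts gives $G(z)=1+i\int_0^\infty r^2e^{i(zr+r^3/3)}dr$. Hence $|G(z)-1|\le2(\im z)^{-3}$, so every zero has $\im z\le2^{1/3}$.

We claim that $H$ has no real zeros. Indeed, let $z$ be real. Writing $\Hi(z)^2$ as a double integral in the variables $r/2\pm\tau$, we find
\[
\pi^2\Hi(z)^2=\int_0^\infty e^{zr-\frac{r^3}{12}}\int_{-r/2}^{r/2}e^{-r\tau^2}d\tau\,dr<\sqrt\pi\int_0^\infty e^{zr-\frac{r^3}{12}}\frac{dr}{\sqrt r}=\pi^2\bigl(\Ai(z)^2+\Bi(z)^2\bigr).
\]
The last equality is \cite[Eq.~(9.11.4)]{NIST}. The claim follows from \eqref{Hforms}.

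As $x\to\infty$, we have \cite[Sections 9.2, 9.7 and 9.12]{NIST}
\begin{align*}
\pi\Hi(-x)&=x^{-1}\bigl(1+O(|x|^{-3})\bigr),&&|\arg x|\le\tfrac\pi2,\\
\pi\bigl(\Ai(-x)+i\Bi(-x)\bigr)&=\sqrt\pi\,x^{-\frac14}e^{-\frac{2i}3x^{3/2}+\frac{\pi i}4}\bigl(1+O(|x|^{-\frac32})\bigr),&&|\arg x|\le\tfrac\pi4 .
\end{align*}
The first expression in \eqref{Hforms} therefore shows that $G(z)\to1$ as $z\to\infty$ with $0\le\arg z\le5\pi/6$. The second shows that
\begin{equation}\label{Gomega}
G(z)=1-e^{-i\omega}+O\bigl(|z|^{-\frac32}(1+|e^{-i\omega}|)\bigr),\qquad|\arg(-z)|\le\tfrac\pi4,
\end{equation}
where
\[
\omega(z)=\lambda+\frac\pi4+\frac i2\log\frac{3\pi\lambda}2,\qquad\lambda=\frac23(-z)^{3/2}.
\]
The map $\lambda\mapsto\omega$ is univalent for $\re\lambda>1$, since its derivative has positive real part there. For large $n$ it takes the value $2\pi n$ at a point $\lambda=2\pi n-\frac i2\log n+O(1)$.

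If $\dist(\omega,2\pi\Z)\ge\eta/2$, then $|1-e^{-i\omega}|\gg_\eta1+|e^{-i\omega}|$. So \eqref{Gomega} gives $|G(z)|\gg_\eta1$ at such points when $|z|$ is large. By Rouch\'e's theorem, $G$ has exactly one zero in each region $|\omega-2\pi n|<\eta/2$ with $n$ large. Solving for $z$ shows that this zero lies in the upper half-plane and has the form \eqref{zj} with $n$ in place of $j$. These account for all but finitely many zeros in the upper half-plane, so $j=n+O(1)$, and \eqref{zj} follows.

Since $\eta$ is arbitrary, $\dist(\omega(z_j),2\pi\Z)\to0$. Also $|\omega'(z)|\sim|z|^{1/2}$. Hence, for large $j$, the disc $\Delta_j$ contains the corresponding region $|\omega-2\pi n|<\eta/2$, and its closure lies in $|\omega-2\pi n|<2\eta$. This proves \eqref{Glower} for large $|z|$, and it proves the disjointness for small $\eta$. For bounded $z$, \eqref{Glower} follows by compactness, because $H$ has no real zeros. The bound for the radii holds because $|z_j|^{1/2}\im z_j$ is positive and tends to infinity.
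\end{proof}

\end{document}
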